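\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\reg}{\mathcal{R}}
\newcommand{\sing}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Volume comparison for Ricci shrinkers]{Sharp volume comparison and rigidity of gradient shrinking Ricci solitons with constant scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g,f)$ be an $n$-dimensional complete noncompact gradient shrinking Ricci soliton with $\Ric+\nabla^2f=\frac12g$ and constant scalar curvature $\frac m2>0$. With no further curvature assumption, we prove that the minimum set of $f$ has volume at most that of the round sphere $\Sp^m$ with $\Ric=\frac12g$, and that $M$ is the cylinder $\Sp^m\times\R^{n-m}$ if this bound is almost attained. Hence the round $n$-sphere has the largest entropy among non-flat shrinking solitons with constant scalar curvature. We also show that $M$ has a limit at infinity $\R^{n-m}\times X$, where $X$ is a compact, possibly singular, Einstein space. The minimum set has volume at most $\vol(X)$, and a simply connected $M$ is rigid exactly when the two volumes agree.
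\end{abstract}

\maketitle

\section{Introduction}

A \emph{gradient shrinking Ricci soliton}, or \emph{shrinker}, is a complete connected Riemannian manifold $(M^n,g)$ with a smooth function $f$ such that, after scaling the metric,
\begin{equation}\label{soliton}
\Ric+\nabla^2f=\tfrac12g.
\end{equation}
We write $S$ for the scalar curvature and normalize the \emph{potential function} $f$ by $S+|\nabla f|^2=f$.

Shrinkers model the singularities of the Ricci flow. Their basic numerical invariant is the \emph{Gaussian density} \cite{CHI}
\[
\Theta(M)=(4\pi)^{-n/2}\int_Me^{-f}dv,
\]
whose logarithm is Perelman's entropy \cite{Pe}. For $m\ge2$, let $\Sp^m$ be the round sphere with $\Ric=\frac12g$, and put
\[
\Theta_m=(4\pi e)^{-m/2}\vol(\Sp^m).
\]
This is the density of $\Sp^m\times\R^k$ for every $k\geq0$, and it is strictly increasing in $m$ (see the Appendix). The round sphere is conjectured to maximize the entropy among all closed $n$-manifolds; see \cite{BW}. For Einstein metrics this follows from Bishop's theorem.

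Following Petersen and Wylie \cite{PW}, a shrinker is \emph{rigid} if it is a finite quotient of $N\times\R^k$ with $N$ compact Einstein. Rigid shrinkers have constant scalar curvature, and H.-D. Cao proposed the converse (see \cite{CZ}).

\medskip
\noindent{\bf Conjecture.} \emph{A shrinker with constant scalar curvature is rigid.}
\medskip

If $S$ is constant, then $S=\frac m2$ for an integer $m\in\{0,2,3,\dots,n\}$, and the values $m=0,n-1,n$ give rigid solitons \cite{FR,PW}. The minimum set $M_-$ of $f$ is a compact minimal submanifold of dimension $m$ \cite{CZ}. Cheng and Zhou \cite{CZ} proved the conjecture for $n=4$. It also holds for K\"ahler shrinkers \cite{HLOWZ}, when $M_-$ is totally geodesic \cite{LLOQWZ}, and when $m\le3$ or $n=5$ \cite{Ho}. For $m=4$, Hor\'acio \cite{Ho} proved it under an integral pinching condition on the Weyl tensor of $M_-$.

In this paper we compare an arbitrary shrinker of constant scalar curvature with the rigid ones. The first result is a Bishop theorem for $M_-$, although no lower bound for the Ricci curvature of $M_-$ is available.

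\begin{theorem}\label{thm-vol}
Let $(M^n,g,f)$ be a shrinker with $S=\frac m2$, where $2\le m\le n-1$. Then
\begin{equation}\label{vol-ineq}
|\pi_1(M)|\,\vol(M_-)\le\vol(\Sp^m).
\end{equation}
There is $\varepsilon=\varepsilon(n)>0$ such that the following are equivalent:
\begin{itemize}
\item[(i)] equality holds in \eqref{vol-ineq};
\item[(ii)] $|\pi_1(M)|\,\vol(M_-)\ge(1-\varepsilon)\vol(\Sp^m)$;
\item[(iii)] $M$ is a finite quotient of $\Sp^m\times\R^{n-m}$.
\end{itemize}
\end{theorem}

Here $\Theta(M)=(4\pi e)^{-m/2}\vol(M_-)$. So Theorem \ref{thm-vol} and Bishop's theorem confirm the entropy conjecture for this class of solitons.

\begin{cor}\label{cor-ent}
A non-flat $n$-dimensional shrinker with constant scalar curvature satisfies $\Theta(M)\le\Theta_n$, with equality only for $\Sp^n$. If it is noncompact, then $\Theta(M)\le\Theta_{n-1}$, with equality only for $\Sp^{n-1}\times\R$.
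\end{cor}

The second result attaches a rigid model to $M$. By an \emph{Einstein space} of dimension $m$ we mean a compact length space that is a smooth $m$-manifold with $\Ric=\frac12g$ outside a closed set of Hausdorff codimension at least four.

\begin{theorem}\label{thm-inf}
Let $(M^n,g,f)$ be a shrinker with $S=\frac m2$, where $2\le m\le n-1$. There are points $p_i\to\infty$ and an $m$-dimensional Einstein space $X$ such that $(M,p_i)$ converges to $\R^{n-m}\times X$ in the pointed Gromov--Hausdorff sense and
\begin{equation}\label{vol-X}
\vol(M_-)\le\vol(X)\le\vol(\Sp^m).
\end{equation}
The first inequality is an equality if and only if $M$ is isometric to $\R^{n-m}\times X$. In particular, a simply connected $M$ is rigid if and only if $\vol(M_-)=\vol(X)$.
\end{theorem}

Constant scalar curvature implies bounded Ricci curvature. If the latter is assumed instead, it is enough that $S$ lie, at infinity, between two consecutive half-integers.

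\begin{theorem}\label{thm-win}
Let $(M^n,g,f)$ be a noncompact shrinker with bounded Ricci curvature. Suppose that for an integer $2\le m\le n-1$,
\begin{equation}\label{window}
\frac{m-1}2\le\liminf_{x\to\infty}S(x)\le\limsup_{x\to\infty}S(x)\le\frac m2.
\end{equation}
Then $\Theta(M)\le\Theta_m$, with equality if and only if $M$ is $\Sp^m\times\R^{n-m}$.
\end{theorem}

To prove these results, we look for the places in $M$ where the local entropy on large balls is largest. Near such a place, every point is the approximate center of an almost minimizer of Perelman's functional, which we obtain by running the drifted heat flow from far away. In the limit each almost minimizer gives a soliton potential. Two potentials differ by a function with vanishing Hessian, and there are so many of them that the limit is the product of a Euclidean space and a \emph{compact} space. The hypothesis on $S$ then makes the compact factor Einstein.

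Splitting at infinity goes back to Naber \cite{Na} for shrinkers with bounded curvature. In that case the inequality $\Theta(M)\le\Theta_m$ can be obtained by iterating his theorem and applying Bishop's. However, constant scalar curvature is not known to imply bounded curvature in all dimensions; see \cite{LOQW} for $n=5$. The principle that two centers of self-similarity force a splitting is used in Bamler's structure theory \cite{Ba}. We also use Perelman's monotonicity formula and distance estimate \cite{Pe} in stationary form, and the local entropy of B. Wang \cite{Wa}. Working at a maximum of the local entropy gives the compact factor in one step, so no flow on a singular space is needed. The same argument gives the equality case and, with \cite{CM}, the gap.

\begin{remark}
These results fall short of Cao's conjecture, and they do not settle it in any new dimension. Theorem \ref{thm-vol} proves it when $M_-$ has almost maximal volume. Theorem \ref{thm-inf} shows that it is equivalent to the reverse inequality $\vol(M_-)\ge\vol(X)$ for simply connected $M$, which we do not prove.
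\end{remark}

\section{Gradient shrinking Ricci solitons}

\subsection{Notations and basic formulas}
Let $\Delta_f=\Delta-\nabla_{\nabla f}$. On a shrinker, $S\ge0$ by \cite{Ch}, and
\begin{equation}\label{basic}
\Delta f+S=\frac n2,\qquad\Delta_ff=\frac n2-f,\qquad\Delta_fS=S-2|\Ric|^2.
\end{equation}
By \cite{CaoZhou}, $M$ has polynomial volume growth, and $2\sqrt f$ differs from the distance to a minimum point of $f$ by at most $c(n)$. The group $\pi_1(M)$ is finite \cite{Wy}. The flow $\Phi_t$ of $\nabla f$ is complete because $|\nabla f|^2\le f$.

Suppose that $S=\frac m2$ with $m<n$. Then $|\Ric|^2=\frac m4$ by \eqref{basic}. By \cite[Theorem 2.2]{CZ}, $f=\frac m2+\frac{r^2}4$ with $r=d(\cdot,M_-)$, and $\vol\{r<t\}$ is $\vol(M_-)$ times the volume of a ball of radius $t$ in $\R^{n-m}$. Hence
\begin{equation}\label{density}
\Theta(M)=(4\pi e)^{-m/2}\vol(M_-).
\end{equation}

Let $\M=\M(n,\Lambda,\theta)$ be the class of $n$-dimensional shrinkers with $|\Ric|\le\Lambda$ and $\Theta\ge\theta>0$. In Sections 2 and 3 all shrinkers belong to $\M$, and $C$ denotes constants depending only on $n,\Lambda,\theta$.

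\subsection{Local entropy}
Consider the probability measure $d\omega=\Theta^{-1}(4\pi)^{-n/2}e^{-f}dv$. We call a locally Lipschitz function $\varphi\ge0$ \emph{admissible} if $\varphi^2dv=\rho\,d\omega$ is a probability measure, $\rho$ is bounded, and $\int|\nabla\sqrt\rho|^2d\omega<\infty$. Put
\[
\W(\varphi)=\int\big(4|\nabla\varphi|^2+S\varphi^2-\varphi^2\log\varphi^2\big)dv-\frac n2\log(4\pi)-n.
\]
Integration by parts with \eqref{basic}, followed by the Bakry--\'Emery inequality \cite{BE}, gives the inequality of Carrillo and Ni \cite{CN}:
\begin{equation}\label{lsi}
\W(\varphi)-\log\Theta=\int\big(4|\nabla\sqrt\rho|^2-\rho\log\rho\big)d\omega\ge0.
\end{equation}

For $R\ge2$, let $\mu(x,R)$ be the infimum of $\W$ over admissible functions with compact support in $B(x,R)$. It is nonincreasing in $R$. Define
\[
\mu^*(M)=\lim_{R\to\infty}\ \sup_{x\in M}\mu(x,R).
\]
Testing with a cutoff function of $B(x,1)$, and using volume doubling and Jensen's inequality, we get $\mu(x,R)\le C+\log\vol B(x,1)$. With \eqref{lsi}, this shows that
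\begin{equation}\label{bounds}
\vol B(x,1)\ge C^{-1},\qquad\log\Theta\le\mu(x,R)\le C,\qquad\log\Theta\le\mu^*\le C.
\end{equation}

\begin{lemma}\label{lem-loc}
If $\varphi$ is admissible and $\int d(x,\cdot)\varphi^2dv\le D$, then for $R\geq2$,
\[
\W(\varphi)\ge\mu(x,R)-C(1+D)/R.
\]
\end{lemma}

\begin{proof}
Choose Lipschitz functions $\eta_1,\eta_2\ge0$ with $\eta_1^2+\eta_2^2=1$ and $|\nabla\eta_j|\le C/R$, such that $\eta_1=1$ on $B(x,R/3)$ and $\eta_1=0$ outside $B(x,2R/3)$. Put $\varphi_j=\eta_j\varphi$ and $a_j=\int\varphi_j^2$. The complement of $B(x,R/3)$ has $\varphi^2dv$-measure at most $3D/R$, so $a_2\le3D/R$. We have
\begin{align*}
|\nabla\varphi|^2&=\sum|\nabla\varphi_j|^2-\varphi^2\sum|\nabla\eta_j|^2,\\
-\varphi^2\log\varphi^2&=-\sum\varphi_j^2\log\varphi_j^2+\varphi^2\sum\eta_j^2\log\eta_j^2.
\end{align*}
The last sum is bounded and vanishes on $B(x,R/3)$. Since $-a_j\log a_j\ge0$, it follows that
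\begin{align*}
\W(\varphi)&\ge\sum_{a_j>0}a_j\W\big(\varphi_j/\sqrt{a_j}\big)-C(1+D)/R\\
&\ge a_1\mu(x,R)+a_2\log\Theta-C(1+D)/R.
\end{align*}
Now use \eqref{bounds} and the bound for $a_2$.
\end{proof}

Given an admissible $\varphi_0$ with compact support, write $\varphi_0^2dv=\rho_0d\omega$ and $\rho_s=e^{s\Delta_f}\rho_0$. For $s>0$ define $\varphi_s>0$, $h_s$ and $E_s$ by
\[
\varphi_s^2dv=\rho_sd\omega=(4\pi)^{-n/2}e^{-h_s}dv,\qquad E_s=\Ric+\nabla^2h_s-\tfrac12g.
\]
Note that $E_s=-\nabla^2\log\rho_s$.

\begin{lemma}\label{lem-heat}
Let $\varphi_0$ be supported in $B(\Phi_T(x),R)$. Then for $0<s\le T$ the function $\varphi_s$ is admissible, and
\begin{gather}
\W(\varphi_s)+2\int_0^s\!\!\int|E_\sigma|^2\varphi_\sigma^2\,dv\,d\sigma\le\W(\varphi_0),\label{mono}\\
\int d\big(\Phi_{T-s}(x),\cdot\big)\varphi_s^2\,dv\le Re^{-s/2}+C.\label{center}
\end{gather}
\end{lemma}

\begin{proof}
The functions $\rho_s$ and $|\nabla\rho_s|$ are bounded, since $\Ric+\nabla^2f\ge0$. For $\delta>0$ put $u=\rho_s+\delta$ and $q=|\nabla u|^2/u-u\log u$. Then $q$ is bounded, and the Bochner formula with \eqref{soliton} gives
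\[
(\partial_s-\Delta_f)q=-2u|\nabla^2\log u|^2.
\]
We integrate against $\chi(f/A)\,d\omega$, where $\chi$ is a cutoff function equal to $1$ on $[0,1]$. By \eqref{basic}, $\Delta_f\chi(f/A)$ is uniformly bounded and vanishes on $\{f\le A\}$, so we may let $A\to\infty$. Letting $\delta\to0$ and using Fatou's lemma and \eqref{lsi}, we get \eqref{mono} and the admissibility of $\varphi_s$.

Let $\gamma(s)=\Phi_{T-s}(x)$ and $d=d(\gamma(s),y)$. Suppose that $d\ge1$ and that $y$ is not in the cut locus of $\gamma(s)$, and let $c$ be the unit speed minimizing geodesic from $\gamma(s)$ to $y$. The second variation formula, for parallel fields multiplied by $\min\{t,1\}$, gives
\begin{align*}
\Delta d&\le n-1+\Lambda-\int_0^d\Ric(c',c')\,dt\\
&=n-1+\Lambda-\frac d2+\langle\nabla f,c'(d)\rangle-\langle\nabla f,c'(0)\rangle.
\end{align*}
Since $\gamma'=-\nabla f$, we have $\partial_sd=\langle\nabla f,c'(0)\rangle$. Therefore
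\[
(\partial_s+\Delta_f)d\le n-1+\Lambda-\frac d2.
\]
Fix a smooth nondecreasing function $\zeta$ with $t\le\zeta(t)\le t+2$, constant on $[0,1]$ and equal to $t$ for $t\ge3$. As in the Laplacian comparison theorem,
\[
(\partial_s+\Delta_f)\zeta(d)\le C-\tfrac12\zeta(d)
\]
holds on $M$ in the sense of distributions. Using the same cutoff functions, we see that $I(s)=\int\zeta(d)\rho_s\,d\omega$ satisfies $I'\le C-\frac12I$. Since $I(0)\le R+2$, this proves \eqref{center}.
\end{proof}

\subsection{Limit spaces}
Let $M_i\in\M$ and $p_i\in M_i$. By \eqref{bounds}, a subsequence of $(M_i,p_i)$ converges to a noncollapsed Gromov--Hausdorff limit $(Z,p)$. We use the following results.
\begin{itemize}
\item[(a)] The volume measures converge to the $n$-dimensional Hausdorff measure of $Z$ \cite{CC1}.
\item[(b)] The set $\reg\subset Z$ of points of volume density one is open. It is a manifold whose metric is of class $W^{2,q}$, for all $q<\infty$, in harmonic coordinates. On $\reg$ the metrics converge in $C^{1,\alpha}_{loc}$ and weakly in $W^{2,q}_{loc}$ \cite{An,CC1}. In particular, the Ricci tensors converge weakly-$*$ in $L^\infty$.
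\item[(c)] The set $\sing=Z\setminus\reg$ has Hausdorff dimension at most $n-4$ \cite{CNa}.
\item[(d)] Given $b\in\reg$, almost every point of $Z$ is joined to $b$ by a minimizing geodesic contained in $\reg$ \cite[Section 3]{CC2}.
\end{itemize}
By (d), $\reg$ is connected and its intrinsic distance is that of $Z$. Balls of radius $r\le1$ have volume at most $Cr^n$. So by (c), for each compact $K\subset Z$ there are Lipschitz functions $0\le\eta_j\le1$, vanishing near $\sing\cap K$, such that
\begin{equation}\label{cap}
\eta_j\to1\ \text{ a.e.},\qquad\int_Z|\nabla\eta_j|^2\to0.
\end{equation}

The next lemma is of a standard type, and we include its proof.

\begin{lemma}\label{lem-split}
There is an isometry $Z=\R^k\times X$, $k\geq0$, with $\reg=\R^k\times\reg_X$, such that the functions on $\reg$ with vanishing Hessian are exactly the affine functions of the coordinates $y_1,\dots,y_k$ of $\R^k$.
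\end{lemma}

\begin{proof}
Let $\nabla^2y=0$ and $|\nabla y|=1$ on $\reg$. The local flow $F_t$ of $\nabla y$ preserves volume. A trajectory that starts outside $B(w,2r)$ and enters $B(w,r)$ before time $T$ spends time at least $r$ in $B(w,2r)$. So the initial points of such trajectories form a set of volume at most $CTr^{n-1}$. By (c), almost every trajectory stays in $\reg$ for all time.

Fix $b\in\reg$. The function $y$ is affine along geodesics in $\reg$, so (d) gives $\langle\nabla d(\cdot,b)^2,\nabla y\rangle=2(y-y(b))$ almost everywhere. Hence, along every trajectory,
\begin{equation}\label{pyth}
d(F_ta,b)^2=d(a,b)^2+2t\big(y(a)-y(b)\big)+t^2.
\end{equation}
Applying \eqref{pyth} twice shows that $F_t$ preserves distances on a dense set. Thus $F_t$ extends to a one-parameter group of isometries of $Z$, and these preserve $\reg$ by (b). By \eqref{pyth}, the map $(t,x)\mapsto F_t(x)$ is an isometry from $\R\times\{y=0\}$ onto $Z$.

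Now take a maximal family $y_1,\dots,y_k$ of such functions with orthonormal gradients. Their flows commute, and each flow preserves the other functions. This gives the splitting, with $X=\{y_1=\dots=y_k=0\}$.
\end{proof}

\section{Limits of maximal entropy}

Let $M_i\in\M$; the $M_i$ may all be the same soliton. We call a sequence $x_i\in M_i$ \emph{maximizing} if there are $R_i\to\infty$ such that
\[
\liminf_{i\to\infty}\big(\mu(x_i,R_i)-\mu^*(M_i)\big)\ge0.
\]
Such sequences exist by the definition of $\mu^*$. By \eqref{bounds},
\begin{equation}\label{every}
\text{every sequence is maximizing if }\ \mu^*(M_i)-\log\Theta(M_i)\to0.
\end{equation}

\begin{proposition}\label{prop-max}
Let $x_i\in M_i$ be maximizing. There are $t_i\in(0,1)$ such that, with $p_i=\Phi_{t_i}(x_i)$, a subsequence of $(M_i,p_i)$ converges to a space $Z=\R^k\times X$ with the following properties.
\begin{itemize}
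\item[(i)] $X$ is compact. There is a Lipschitz function $\psi$ on $X$ such that $h=\frac14|y|^2+\psi$ belongs to $W^{2,\infty}_{loc}(\reg)$ and satisfies $\Ric+\nabla^2h=\frac12g$ on $\reg$.
\item[(ii)] Along the subsequence, $\limsup\mu^*(M_i)\le\W(\varphi)$ for every Lipschitz $\varphi\ge0$ with compact support in $\reg$ and $\int\varphi^2=1$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: almost solitons centered at many points.}
Write $\mu_i^*=\mu^*(M_i)$ and
\[
\epsilon_i=\max\{\mu_i^*-\mu(x_i,R_i),0\}+\tfrac1i.
\]
Let $P_i$ be a maximal $1$-separated subset of $B(x_i,r_i)$. By volume comparison $|P_i|\le Ce^{Cr_i}$, so we can let $r_i\ge1$ tend to infinity so slowly that
\begin{equation}\label{slow}
|P_i|\,(\epsilon_i+r_i/R_i)\to0.
\end{equation}
Choose $L_i\ge2$ with $\sup_x\mu(x,L_i)<\mu_i^*+\frac1i$, and put $T_i=1+2\log L_i$. For each $z\in P_i$ take an admissible $\varphi^z_0$, supported in $B(\Phi_{T_i}(z),L_i)$, with $\W(\varphi_0^z)<\mu_i^*+\frac1i$. We evolve it as in Lemma \ref{lem-heat}. By \eqref{center},
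\begin{equation}\label{moment}
\int d\big(\Phi_t(z),\cdot\big)(\varphi^z_{T_i-t})^2dv\le C,\qquad0\le t\le1.
\end{equation}
Taking $t=0$ and applying Lemma \ref{lem-loc} at $x_i$, we get
\[
\W(\varphi^z_{T_i})\ge\mu(x_i,R_i)-Cr_i/R_i.
\]
Hence \eqref{mono} gives
\[
\int_0^{T_i}\!\!\int|E_s^z|^2(\varphi_s^z)^2dv\,ds\le C(\epsilon_i+r_i/R_i).
\]
We sum over $z$ and use \eqref{slow}. This gives $t_i\in(0,1)$ such that
\begin{equation}\label{small}
\sum_{z\in P_i}\int|E^z_{T_i-t_i}|^2(\varphi^z_{T_i-t_i})^2dv\to0.
\end{equation}

Since $|\nabla^2f|\le C$, the map $\Phi_{t_i}$ is $C$-bi-Lipschitz. So every point of $B(p_i,r_i/C)$ lies within distance $C$ of $\Phi_{t_i}(P_i)$. Pass to a subsequence for which $(M_i,p_i)$ converges, and write the limit as $Z=\R^k\times X$ according to Lemma \ref{lem-split}.

\smallskip
\emph{Step 2: passing to the limit.}
Fix $w\in Z$ and points $w_i\in M_i$ converging to $w$. By \eqref{moment} and \eqref{small}, there are smooth functions $\varphi_i=e^{v_i}$ on $M_i$ with
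\begin{equation}\label{approx}
\int\varphi_i^2=1,\qquad\int d(w_i,\cdot)\varphi_i^2\le C,\qquad\int\big|\Ric-2\nabla^2v_i-\tfrac12g\big|^2\varphi_i^2\to0.
\end{equation}
In particular, $\int\varphi_i^2|\nabla^2v_i|^2$ is bounded. For a compactly supported cutoff function $0\le\eta\le1$,
\begin{align*}
\int\eta^4\varphi_i^2|\nabla v_i|^4&=-\frac12\int\varphi_i^2\,\mathrm{div}\big(\eta^4|\nabla v_i|^2\nabla v_i\big)\\
&\le C\int\varphi_i^2\big(\eta^4|\nabla v_i|^2|\nabla^2v_i|+\eta^3|\nabla\eta||\nabla v_i|^3\big).
\end{align*}
Young's inequality then gives
\[
\int\eta^4\varphi_i^2|\nabla v_i|^4\le C\int\varphi_i^2\big(|\nabla^2v_i|^2+|\nabla\eta|^4\big).
\]
Since $\nabla^2\varphi_i=\varphi_i(\nabla^2v_i+dv_i\otimes dv_i)$, the functions $\varphi_i$ are bounded in $W^{2,2}$ on each ball $B(p_i,R)$. A subsequence converges to some $\varphi\ge0$, weakly in $W^{2,2}_{loc}(\reg)$ and strongly in $W^{1,2}_{loc}(\reg)$.

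By the local Sobolev inequality, $\varphi_i$ is bounded in $L^q(B(p_i,R))$ for some $q>2$. With (a) and (c), this shows that no mass is lost near $\sing$. By \eqref{approx}, none is lost at infinity. Therefore
\begin{equation}\label{limit}
\int\varphi^2=1,\qquad\int d(w,\cdot)\varphi^2\le C,\qquad\varphi\nabla^2\varphi-d\varphi\otimes d\varphi=\varphi^2K,
\end{equation}
where $K=\frac12(\Ric-\frac12g)$ is bounded.

We claim that $\varphi>0$ on $\reg$. For $\delta>0$ put $Q=\varphi^2+|\nabla\varphi|^2+\delta^2$ and $u_\delta=\varphi Q^{-1/2}$. By \eqref{limit},
\[
\nabla u_\delta=Q^{-3/2}\big(\delta^2\nabla\varphi-\varphi^2K(\nabla\varphi)\big).
\]
The first term is bounded by $1$ and tends to zero almost everywhere as $\delta\to0$. The second is bounded by $|K|u_\delta^2$. Hence $u=\lim u_\delta$ is Lipschitz and $|\nabla u|\le Cu$. It does not vanish identically and $\reg$ is connected, so $u>0$ everywhere. Thus $\varphi>0$ almost everywhere and $|\nabla\varphi|\le\varphi/u$. So $\log\varphi$ is locally Lipschitz, which proves the claim.

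Define $h_w$ by $\varphi^2=(4\pi)^{-n/2}e^{-h_w}$. Then $h_w\in W^{2,\infty}_{loc}(\reg)$, and \eqref{limit} becomes
\begin{equation}\label{hw}
\Ric+\nabla^2h_w=\tfrac12g.
\end{equation}

\smallskip
\emph{Step 3: $X$ is compact.}
Since $\Ric(\nabla y_a,\cdot)=0$, equation \eqref{hw} gives
\[
h_w=\tfrac14|y-c_w|^2+\psi_w,
\]
where $c_w\in\R^k$ and $\psi_w$ is a function on $\reg_X$. For any $w,w'$, the difference $h_w-h_{w'}$ has vanishing Hessian, so it is affine in $y$ by Lemma \ref{lem-split}. Hence $\psi_w-\psi_{w'}$ is constant.

It follows that the probability measures $(4\pi)^{-n/2}e^{-h_w}dv$ all project to the same measure $\pi$ on $X$. By \eqref{limit}, $\int_Xd(x,\cdot)\,d\pi\le C$ for every $x\in X$. The triangle inequality gives $\mathrm{diam}\,X\le2C$, so $X$ is compact.

Let $\psi$ be one of the $\psi_w$. Its Hessian is bounded, so $|\nabla\psi|$ is Lipschitz on the bounded space $X$. Thus $|\nabla\psi|$ is bounded and $\psi$ is Lipschitz. This proves (i).

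\smallskip
\emph{Step 4: the entropy bound.}
Let $\varphi$ be as in (ii). By (b), we can transplant it to admissible functions $\varphi^i$ on $M_i$, supported in $B(p_i,R)$ for a fixed $R$, with $\W(\varphi^i)\to\W(\varphi)$. Evolve $\varphi^i$ for time $t_i$. Since $p_i=\Phi_{t_i}(x_i)$, Lemmas \ref{lem-heat} and \ref{lem-loc} give
\[
\W(\varphi^i)\ge\W(\varphi^i_{t_i})\ge\mu(x_i,R_i)-C(1+R)/R_i.
\]
Letting $i\to\infty$ proves (ii).
\end{proof}

We now use the hypothesis on the scalar curvature.

\begin{proposition}\label{prop-ein}
In Proposition \ref{prop-max}, suppose that $\frac{m-1}2\le S\le\frac m2$ almost everywhere on $\reg$, for an integer $m\ge2$. Put $\ell=n-k$. Then $\ell\in\{m-1,m\}$, $\ell\geq2$, $S=\frac\ell2$, and $X$ is an $\ell$-dimensional Einstein space. Moreover
\begin{equation}\label{ent-X}
\limsup\mu^*(M_i)\le\log\big((4\pi e)^{-\ell/2}\vol(X)\big)
\end{equation}
and $\vol(X)\le\vol(\Sp^\ell)$. Equality holds in the last inequality only if $X=\Sp^\ell$.
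\end{proposition}

\begin{proof}
The trace of the soliton equation on $\reg$ is $S+\Delta\psi=\frac\ell2$. Let $\chi(y)\ge0$ be smooth, nonzero and compactly supported. Take $\eta_j$ as in \eqref{cap} for the compact set $\mathrm{supp}\,\chi\times X$. Since $\nabla\chi\perp\nabla\psi$ and $|\nabla\psi|$ is bounded,
\[
\int\chi\eta_j\Big(S-\frac\ell2\Big)=\int\chi\langle\nabla\psi,\nabla\eta_j\rangle\to0.
\]
So $\frac\ell2$ is an average of $S$, and $\ell\in\{m-1,m\}$. In either case $S-\frac\ell2$ does not change sign, and hence it vanishes. Thus $\Delta\psi=0$. Testing this equation with $\chi\eta_j\psi$ gives $\int\chi|\nabla\psi|^2=0$.

Therefore $\psi$ is constant and $\Ric=\frac12(g-\sum dy_a^2)$ on $\reg$. By elliptic regularity in harmonic coordinates, the metric is smooth, and $\reg_X$ is Einstein with constant $\frac12$. This excludes $\ell=1$. By (c), $X$ is an Einstein space.

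The function $\varphi=(4\pi)^{-k/4}\vol(X)^{-1/2}e^{-|y|^2/8}$ satisfies $\int\varphi^2=1$ and
\[
\W(\varphi)=\log\vol(X)-\frac\ell2\log(4\pi e).
\]
We cut it off at infinity, and near $\sing$ by means of \eqref{cap}, and normalize. This changes $\W$ by an arbitrarily small amount. So Proposition \ref{prop-max}(ii) gives \eqref{ent-X}.

Fix $x\in\reg_X$. By (d), almost every point of $X$ is joined to $x$ by a minimizing geodesic in $\reg_X$, and Bishop's estimate for the Jacobian of $\exp_x$ holds along these geodesics. Let $V(r)$ be the volume of an $r$-ball in $\Sp^\ell$. Then
\[
\vol B(x,r)\le V(r),\qquad\vol\big(X\setminus B(x,r)\big)\le\vol(\Sp^\ell)-V(r).
\]
Adding these inequalities gives $\vol(X)\le\vol(\Sp^\ell)$.

If equality holds, then $\vol B(x,r)=V(r)$ for all $x\in\reg_X$, and by continuity for all $x\in X$. Every point of $Z$ then has volume density one, so $\sing$ is empty. The equality case of Bishop's theorem gives $X=\Sp^\ell$.
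\end{proof}

\section{Volume comparison and rigidity}

\begin{proof}[Proof of Theorem \ref{thm-win}]
Apply Proposition \ref{prop-max} to a maximizing sequence in $M_i=M$. We first check that $\frac{m-1}2\le S\le\frac m2$ on the limit. If $p_i\to\infty$ along a subsequence, this follows from \eqref{window} and (b). Otherwise the limit is $M$ itself, so $M=\R^k\times X$ with $k\ge1$. Then $S$ is invariant under translations, and the bounds again follow from \eqref{window}.

By \eqref{bounds} and Proposition \ref{prop-ein},
\begin{equation}\label{chain}
\Theta(M)\le e^{\mu^*(M)}\le(4\pi e)^{-\ell/2}\vol(X)\le\Theta_\ell\le\Theta_m.
\end{equation}

Suppose that $\Theta(M)=\Theta_m$. Then $\mu^*(M)=\log\Theta(M)$, and by \eqref{every} the constant sequence at a minimum point of $f$ is maximizing. This point is fixed by $\Phi_t$, so we can repeat the argument with $Z=M$. All the inequalities in \eqref{chain} are equalities. Hence $\ell=m$, $X=\Sp^m$ and $M=\R^{n-m}\times\Sp^m$. The converse is clear.
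\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-inf}]
The Ricci curvature is bounded, so Propositions \ref{prop-max} and \ref{prop-ein} apply to a maximizing sequence in $M$. The limit has $S=\frac m2$, and therefore $\ell=m$. If the points $p_i$ stay bounded, then $M=\R^{n-m}\times X$, and we move them to infinity by translations. Now \eqref{vol-X} follows from \eqref{chain} and \eqref{density}.

Suppose that $\vol(M_-)=\vol(X)$. Then $\mu^*(M)=\log\Theta(M)$. As in the previous proof, the constant sequence at a minimum point gives $M=\R^{n-m}\times X'$ with $X'$ compact Einstein. Every pointed limit of this product is isometric to it, so $M$ is isometric to $\R^{n-m}\times X$.

Conversely, on such a product $f=\frac m2+\frac14|y-c|^2$ for some $c\in\R^{n-m}$, and so $M_-$ is isometric to $X$. A simply connected rigid shrinker is a product of this kind, which gives the last assertion.
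\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-vol}]
Passing to the universal cover multiplies $\vol(M_-)$ by $|\pi_1(M)|$, so we may assume that $M$ is simply connected. Then \eqref{vol-ineq} is contained in Theorem \ref{thm-inf}, and the implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) are clear.

Suppose that (ii)$\Rightarrow$(iii) fails for every $\varepsilon$. Then for some $m$ there are shrinkers $M_i^n$ with $S=\frac m2$ and $\Theta(M_i)\to\Theta_m$, none of which is $\Sp^m\times\R^{n-m}$. They belong to one class $\M$. Applying \eqref{chain} to each $M_i$ gives
\[
\log\Theta(M_i)\le\mu^*(M_i)\le\log\Theta_m.
\]
So by \eqref{every}, minimum points $x_i$ of the potentials $f_i$ form a maximizing sequence, and $p_i=x_i$. By Propositions \ref{prop-max} and \ref{prop-ein}, a subsequence of $(M_i,x_i)$ converges to $\R^{n-m}\times X$ with $\vol(X)\ge\vol(\Sp^m)$. Hence $X=\Sp^m$.

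The limit has no singular points, so the metrics converge in $C^{1,\alpha}_{loc}$. We have $f_i(x_i)=\frac m2$, $\nabla f_i(x_i)=0$ and $|\nabla^2f_i|\le C$. Thus the $f_i$ subconverge to a soliton potential on the cylinder, which is $\frac m2+\frac14|y|^2$ after a translation. Elliptic regularity in harmonic coordinates, applied to
\[
\Delta f_i=\frac{n-m}2,\qquad\Ric=\tfrac12g-\nabla^2f_i,
\]
shows that the metrics and the potentials converge smoothly on compact sets. For each $A$, the sets $\{f_i\le A\}$ lie within a uniform distance of $x_i$ by \cite{CaoZhou}.

We now use the strong rigidity theorem of Colding and Minicozzi \cite{CM}. It gives $A=A(n)$ with the following property: a shrinker whose metric and potential on $\{f\le A\}$ are sufficiently close, in the smooth topology, to those of $\Sp^m\times\R^{n-m}$ is isometric to this cylinder. It applies to $M_i$ for large $i$, which is a contradiction.
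\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-ent}]
If $M$ is compact, then $\Delta f$ is constant, so $f=\frac n2$ and $M$ is Einstein. In this case $\Theta(M)=(4\pi e)^{-n/2}\vol(M)$, and Bishop's theorem applies. If $M$ is noncompact and non-flat, then $S=\frac m2$ with $2\le m\le n-1$ by \cite{FR,PW}. The conclusion follows from Theorem \ref{thm-win} and Lemma \ref{lem-theta}.
\end{proof}

\section{Appendix}

We record the monotonicity of the densities of spheres that was used above.

\begin{lemma}\label{lem-theta}
The sequence $\Theta_m$, $m\ge2$, is strictly increasing, with $\Theta_2=2/e$ and limit $\sqrt{2/e}$.
\end{lemma}

\begin{proof}
The sphere $\Sp^m$ has radius $\sqrt{2(m-1)}$. With $x=\frac{m-1}2$,
\[
\Theta_m=\frac{2\sqrt\pi\,(x/e)^{x+1/2}}{\Gamma(x+1)}.
\]
By Binet's formula, $\Gamma(x+1)=\sqrt{2\pi x}\,(x/e)^xe^{b(x)}$, where
\[
b(x)=\int_0^\infty\Big(\frac12-\frac1t+\frac1{e^t-1}\Big)\frac{e^{-xt}}t\,dt.
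\]
The integrand is positive, so $b$ decreases strictly to zero. Since $\Theta_m=\sqrt{2/e}\,e^{-b(x)}$, the lemma follows.
\end{proof}

\end{document}
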